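\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\bbB{{\mathbb B}}
\def\bbC{{\mathbb C}}
\def\bbD{{\mathbb D}}
\def\bbN{{\mathbb N}}
\def\bbR{{\mathbb R}}
\def\bbS{{\mathbb S}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cV{{\mathcal V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bounded Toeplitz operators on the unit ball]{A characterization of bounded and compact Toeplitz operators on the unit ball with integrable symbols}
\author{Claude}
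\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the boundedness and the compactness of Toeplitz operators with arbitrary integrable, or even distributional, symbols on the weighted harmonic and analytic Bergman spaces of the unit ball, for all $1<p<\infty$. At each point $w$ it is enough to test the operator on M\"obius transforms of polynomials of degree at most $\log^{a}(e/(1-|w|^2))$, where $a>2$ is arbitrary. The same tests give the essential norm up to a constant. In the analytic Hilbert space case the criterion fails for every $a<2$. In that case we also show that the reproducing kernel thesis becomes true after a logarithmic correction, and that the critical power of the logarithm on the ball of $\bbC^n$ is $n/2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $\bbB$ be the open unit ball of $\bbR^n$, $n\ge2$, or of $\bbC^n$, $n\ge1$. For $\lambda>-1$ let $\mathrm{d}V_\lambda$ be the probability measure on $\bbB$ with density proportional to $(1-|x|^2)^\lambda$, and let $L^p_\lambda=L^p(\bbB,\mathrm{d}V_\lambda)$. The harmonic functions in $L^p_\lambda$ form the Bergman space $b^p_\lambda$, and in the complex case the analytic ones form $A^p_\lambda$. If $P_\lambda$ is the orthogonal projection onto $b^2_\lambda$ or $A^2_\lambda$, then every $\psi\in L^1_\lambda$ gives a densely defined Toeplitz operator
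\[
T_\psi f=P_\lambda(\psi f).
\]
This paper is about the question of when $T_\psi$ is bounded, and when it is compact.

The answer is known for several special classes of symbols. For $\psi\ge0$ it is given by averages over hyperbolic balls or by the Berezin transform \cite{Lu,Zhu88,Miao}, and Zorboska \cite{Zo} extended the second criterion to symbols of bounded mean oscillation on the disk. For bounded symbols on analytic spaces, compactness was characterized in \cite{SZ,AZ,Su}, and recently by local averages in \cite{CHZ}. Radial symbols give diagonal operators \cite{GKV}.

A general symbol can be very large and still induce a bounded operator because of cancellation. Taskinen and Virtanen \cite{TV} found a sufficient condition on the disk which takes this into account, and in \cite{TV2} they characterized compactness for integrable symbols satisfying it. There is a version of the condition for distributions in \cite{PTV1}. Hagger, Liu, Taskinen and Virtanen \cite{HLTV}, whose paper is our starting point, proved sufficient conditions of this kind for $b^p_\lambda$ and $A^p_\lambda$ in all dimensions. Such conditions are not necessary \cite{YZ,Looi}. A characterization of boundedness and of compactness is asked for in Problems 1 and 3 of \cite{PTV2}, and \cite{HLTV} records the first of these as open even for $A^2(\bbD)$.

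The obvious candidates for an answer are false. Let $k_z$ be the normalized reproducing kernels of $A^2(\bbD)$. By an unpublished example of Nazarov (see \cite{MZ}), uniform bounds for $T_\psi k_z$ and $T_{\overline\psi}k_z$ in $A^2$ do not imply boundedness. The positive results of this type \cite{Zo,MZ,MW} assume higher integrability of the M\"obius translates of these functions. Looi \cite{Looi} has shown that a bounded $T_\psi$ with $\psi\in L^1_\lambda$ can be noncompact although its Berezin transform vanishes at the boundary. This also refutes the compactness criterion announced in \cite{Ag}.

We show that there is a testing criterion which is valid for all integrable symbols, if the number of test functions attached to a point is allowed to grow logarithmically. For $A^2(\bbD)$ it reads as follows. Fix any $a>2$. Then $T_\psi$ is bounded if and only if the finite matrices
\[
\bigg(\sqrt{(j+1)(k+1)}\int_\bbD \psi\Big(\frac{w-z}{1-\overline wz}\Big)z^j\overline z^{\,k}\dd V_0(z)\bigg)_{0\le j,k\le \log^a\frac{e}{1-|w|^2}},\qquad w\in\bbD,
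\]
have uniformly bounded operator norms, and it is compact if and only if these norms tend to zero as $|w|\to1$. Both statements are false for every $a<2$. Theorem \ref{thm:main} gives the criterion for $b^p_\lambda$ and $A^p_\lambda$, for all $n$, $\lambda$ and $1<p<\infty$. It can be viewed as a $T(1)$ theorem in the sense of David and Journ\'e \cite{DJ}, but no kernel estimate is assumed. The main step of the proof is to show that the tests themselves force a Toeplitz operator to be almost diagonal, up to logarithmic factors.

Section \ref{sec2} contains the statements. Sections \ref{sec3} and \ref{sec4} collect notation and lemmas which do not involve the symbol. The criteria are proved in Section \ref{sec5}, and the examples which show that the exponents are sharp are constructed in Section \ref{sec6}.

\section{The main results}\label{sec2}

Throughout, $1<p<\infty$, $1/p+1/q=1$, and $\|\cdot\|_p$ is the norm of $L^p_\lambda$. We put
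\[
\beta=1+\lambda,\qquad \delta(x)=1-|x|^2,\qquad L(x)=\log\frac e{\delta(x)}.
\]
The harmonic and analytic cases are treated together by means of the following conventions.
\begin{itemize}
\item[(H)] $\bbB\subset\bbR^n$, $X^p=b^p_\lambda$, \emph{regular} means harmonic, and
\[
\rho_w(x)=(1-2x\cdot w+|x|^2|w|^2)^{1/2},\quad d=n-1,\quad \gamma=n-2,\quad m_0=\lceil\lambda\rceil+2 .
\]
\item[(A)] $\bbB\subset\bbC^n$, $X^p=A^p_\lambda$, \emph{regular} means analytic, and
\[
\rho_w(x)=1-\langle x,w\rangle,\quad d=n,\quad \gamma=n+1+\lambda,\quad m_0=0 .
\]
\end{itemize}
Let $\cO$ be the space of functions regular in a neighborhood of $\overline\bbB$. It is dense in $X^p$ and contains the reproducing kernels $K_x$ of $X^2$. Since $P_\lambda$ is bounded on $L^p_\lambda$ \cite{JP,Zhu05}, the pairing of $L^2_\lambda$ identifies the dual of $X^p$ with $X^q$.

\begin{definition}\label{def:symbol}
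A \emph{symbol} is a linear functional $u$ on $C^\infty(\overline\bbB)$ such that $|u(\phi)|\le C\|\phi\|_{C^\kappa(\overline\bbB)}$ for some $C$ and $\kappa$. For $f,g\in\cO$ we put
\[
\Lambda(f,g)=u(f\overline g),\qquad T_uf(x)=\Lambda(f,K_x).
\]
We call $T_u$ bounded (compact) if it extends to a bounded (compact) operator on $X^p$. The conjugate symbol is $\overline u(\phi)=\overline{u(\overline\phi)}$.
\end{definition}

The homogeneous expansion shows that every $g\in\cO$ is an integral of the kernels $K_x$ against a measure on a sphere $|x|=r<1$. Hence $\Lambda(f,g)=\langle T_uf,g\rangle$ whenever $T_uf\in X^p$, and $T_u$ is bounded if and only if $|\Lambda(f,g)|\le C\|f\|_p\|g\|_q$ on $\cO\times\cO$.

Every $\psi\in L^1_\lambda$ defines the symbol $u(\phi)=\int\psi\phi\dd V_\lambda$, and then $T_u=T_\psi$. Finite complex measures and the distributions of \cite{PTV1} are symbols as well. So are the locally integrable functions treated in \cite[Theorem 2.3]{HLTV}. Indeed, in the notation of that paper, its Lemma 4.7 shows that $\sum_j\int_{B_j}\psi\phi\dd V_\lambda$ defines a symbol as soon as $\sum_j\widehat\psi_j<\infty$. Locally integrable functions which do not define a functional of finite order are not considered here.

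Let $\varphi_w$ be the standard M\"obius involution of the real or complex ball which interchanges $0$ and $w$. The operator
\begin{equation}\label{eq:E}
E_wF(x)=\Big(\frac{\delta(w)}{\rho_w(x)}\Big)^{\gamma}F(\varphi_w(x))
\end{equation}
maps $\cO$ onto itself; in case (H) it is a Kelvin transform. For real $D\ge1$ let $\cP_D$ be the space of regular polynomials of degree at most $D$. We say that $F$ \emph{vanishes to order $m_0$ at $w$} if $F(y)=O(|y-w|^{m_0})$, which is no restriction in case (A). Our test functions are the elements of the finite-dimensional spaces
\[
\cV_D(w)=\{E_wQ: Q\in\cP_D \text{ vanishes to order $m_0$ at } w\}.
\]
For $a>0$ we define
\begin{equation}\label{eq:tau}
\tau_a(w)=\sup_{\substack{D,D'\ge1\\ DD'\le L(w)^a}}\ \sup\big\{|\Lambda(f,g)|: f\in\cV_D(w),\ g\in\cV_{D'}(w),\ \|f\|_p\le1,\ \|g\|_q\le1\big\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $u$ be a symbol, $1<p<\infty$ and $a>2$. In both cases {\rm(H)} and {\rm(A)}, $T_u$ is bounded on $X^p$ if and only if $\sup_{w\in\bbB}\tau_a(w)<\infty$. Its essential norm then satisfies
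\begin{equation}\label{eq:ess}
\limsup_{|w|\to1}\tau_a(w)\le\|T_u\|_{\rm ess}\le C\limsup_{|w|\to1}\tau_a(w),
\end{equation}
where $C$ depends only on $n,\lambda,p$ and $a$. Moreover, $T_u$ is compact if and only if $\tau_a(w)\to0$ as $|w|\to1$.
\end{theorem}

In \eqref{eq:tau} one of the two degrees is at most $L(w)^{a/2}$. This leads to the following form of the criterion.

\begin{corollary}\label{cor:T1}
Let $b>1$. Then $T_u$ is bounded on $X^p$ if and only if there is a constant $C$ such that
\begin{equation}\label{eq:T1}
\|T_uf\|_p\le C\|f\|_p\quad\text{and}\quad\|T_{\overline u}f\|_q\le C\|f\|_q\qquad\text{for all } w\in\bbB,\ f\in\cV_{L(w)^b}(w).
\end{equation}
\end{corollary}

The remaining results concern $A^2_\lambda$. Let $(e_\alpha)$ be its orthonormal basis of monomials, and let $k_z=K_z/\|K_z\|_2$. For $\psi\in L^1_\lambda$ consider the moment matrices
\[
M_D(w)=\Big(\int_\bbB(\psi\circ\varphi_w)\,e_\alpha\overline{e_{\alpha'}}\dd V_\lambda\Big)_{|\alpha|,|\alpha'|\le D}.
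\]

\begin{corollary}\label{cor:matrix}
Let $\psi\in L^1_\lambda$ and $a>2$. Then $T_\psi$ is bounded on $A^2_\lambda$ if and only if the operator norms $\|M_{L(w)^a}(w)\|$ are bounded on $\bbB$. It is compact if and only if they tend to zero as $|w|\to1$.
\end{corollary}

The left-hand sides of \eqref{eq:two} and \eqref{eq:rkt} below are bounded whenever $T_u$ is. The next theorem says that each of these scalar necessary conditions is within a logarithmic factor of being sufficient.

\begin{theorem}\label{thm:kernel}
Let $u$ be a symbol. Then $T_u$ is compact on $A^2_\lambda$, and in particular bounded, if for some $c>n$ one of the following estimates holds on $\bbB$:
\begin{gather}
|\Lambda(k_z,k_{z'})|\le C\min\{L(z),L(z')\}^{-c},\label{eq:two}\\
\|T_uk_z\|_2+\|T_{\overline u}k_z\|_2\le CL(z)^{-c/2}.\label{eq:rkt}
\end{gather}
\end{theorem}

None of the thresholds $a=2$, $b=1$ and $c=n$ can be lowered.

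\begin{theorem}\label{thm:sharp}
For all $n\ge1$ and $\lambda>-1$ there are $\psi,\psi'\in C^\infty(\bbB)\cap\bigcap_{r<\infty}L^r_\lambda$ such that $T_\psi$ and $T_{\psi'}$ are unbounded on $A^2_\lambda$, although
\begin{enumerate}
\item[\rm(i)] $\psi$ satisfies \eqref{eq:two} and \eqref{eq:rkt} for every $c<n$, and \eqref{eq:T1} with $p=2$ for every $b<1$;
\item[\rm(ii)] the moment matrices of $\psi'$ satisfy $\|M_{L(w)^a}(w)\|\to0$ as $|w|\to1$ for every $a<2$.
\end{enumerate}
\end{theorem}

We do not decide what happens at the thresholds themselves, and we make no claim of sharpness for $p\ne2$ or in case (H).

\section{Further notation and definitions}\label{sec3}

We write $f\lesssim g$ if $f\le Cg$, and $f\approx g$ if also $g\lesssim f$. The constant may depend on $n,\lambda,p$ and on other parameters that have been fixed, but never on points, degrees, scales or the functions being estimated. The norms $\|\cdot\|_\infty$ and $\|\cdot\|_{C^m}$ are taken over $\overline\bbB$. We denote by $\sigma$ the normalized surface measure on $\bbS=\partial\bbB$, and by $\|\cdot\|_{p,\bbS}$ the norm of $L^p(\sigma)$.

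Put $\rho(x,y)=|\rho_y(x)|$. The following facts are standard; see \cite{HLTV,Ru}. The function $\rho$ is symmetric, and it is Lipschitz in $x$ on the whole space with constant $|y|$. For $x,y,z\in\overline\bbB$,
\[
1-|x|\le\rho(x,y)\le2,\qquad |x-y|^2\le2\rho(x,y),\qquad \rho(x,z)\lesssim\rho(x,y)+\rho(y,z),
\]
and in case (H) also $|x-y|\le\rho(x,y)$. For $\omega\in\bbS$ and $0<t\le2$, the set where $\rho(\cdot,\omega)\le t$ has $\sigma$-measure $\approx t^d$ in $\bbS$ and $V_\lambda$-measure $\approx t^{d+\beta}$ in $\bbB$. The identities
\begin{equation}\label{eq:mob}
\rho(\varphi_w(x),\varphi_w(y))=\frac{\delta(w)\rho(x,y)}{\rho(x,w)\rho(y,w)},\qquad
\delta(\varphi_w(y))=\frac{\delta(w)\delta(y)}{\rho(y,w)^2}
\end{equation}
hold, also outside the ball, wherever the denominators do not vanish. In particular,
\begin{equation}\label{eq:Einv}
\rho(\varphi_w(y),w)=\frac{\delta(w)}{\rho(y,w)},\qquad E_w^{-1}f(y)=\rho_w(y)^{-\gamma}f(\varphi_w(y)).
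\end{equation}

Given $0<t<1$, choose a maximal set of points $\omega_\Gamma\in\bbS$ with mutual $\rho$-distances at least $t$, and a Borel partition of $\bbS$ into sets $\Gamma\subset\{\rho(\cdot,\omega_\Gamma)\le t\}$. We call these sets \emph{cells of size $t$}. Two cells are \emph{neighbors} if they contain points at $\rho$-distance at most $t$. Each cell has at most $C(n)$ neighbors.

If $F$ is regular and $|F|\le1$ in a Euclidean ball of radius $r$, then its derivatives of order $m$ at the center are at most $(Cm/r)^m$. In both cases we call these the Cauchy estimates. We write $F=\sum_\ell F_\ell$ for the homogeneous expansion at the origin. Let $Z_\ell(x,\omega)$ be the reproducing kernel, with respect to $\sigma$, of the regular homogeneous polynomials of degree $\ell$. Then $|Z_\ell(x,\omega)|\lesssim(1+\ell)^{d-1}|x|^\ell$; see \cite{ABR,Ru}. Therefore, if $F$ is regular near the ball $|x|\le r$,
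\begin{equation}\label{eq:hom}
|F_\ell(y)|\lesssim(1+\ell)^{d-1}(|y|/r)^\ell\sup_{|x|=r}|F(x)|,\qquad \|F_\ell\|_{C^m}\lesssim(1+\ell)^m\|F_\ell\|_\infty .
\end{equation}
The second inequality comes from homogeneity and the Cauchy estimates. It follows that, for $D\ge1$ and $|\theta_\ell|\le1$,
\begin{equation}\label{eq:poly}
\Big\|\sum_{\ell\le D}\theta_\ell F_\ell\Big\|_{C^m}\lesssim D^{d+m}\sup_{|y|=1-1/(2D)}|F(y)| .
\end{equation}

Finally, fix a smooth real function $\eta$ supported in $[1/2,2]$ with $\sum_{j\ge1}\eta(2^{-j}t)^2=1$ for $t\ge2$. Put $\eta_j(\ell)=\eta(2^{-j}\ell)$ for $j\ge1$, and let $\eta_0$ be the characteristic function of $\{0,1\}$. For $h\in L^1(\sigma)$ define
\[
W_j(x,\omega)=\sum_\ell\eta_j(\ell)Z_\ell(x,\omega),\qquad \Delta_jh(x)=\int_\bbS W_j(x,\omega)h(\omega)\dd\sigma(\omega).
\]
Every $f\in\cO$ satisfies $f=\sum_j\Delta_j\Delta_jf$, with convergence in $C^\infty(\overline\bbB)$.

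\section{Preparatory lemmas}\label{sec4}

\subsection{Basic facts about the test functions}

\begin{lemma}\label{lem:size}
If $F\in\cO$ vanishes to order $m_0$ at $w$ and $b\ge0$, then for $x\in\overline\bbB$,
\[
|E_wF(x)|\lesssim\Big(\frac{\delta(w)}{\rho(x,w)}\Big)^{d+\beta}\|F\|_{C^{m_0}},\qquad
\|L^bE_wF\|_p\lesssim L(w)^b\delta(w)^{(d+\beta)/p}\|F\|_{C^{m_0}}.
\]
\end{lemma}

\begin{proof}
In case (H) we have $|\varphi_w(x)-w|\le\delta(w)/\rho(x,w)$ by \eqref{eq:Einv}. The first estimate follows in both cases because $\gamma+m_0\ge d+\beta$ and $\delta(w)/\rho(x,w)\le2$. For $i\ge0$, the integral of $L^{bp}$ over $\{\rho(\cdot,w)\le2^i\delta(w)\}$ is $\lesssim L(w)^{bp}(2^i\delta(w))^{d+\beta}$. Since $p>1$, summation over $i$ gives the second estimate.
\end{proof}

\begin{lemma}\label{lem:weak}
Let $a>0$. If $f_w\in\cV_{L(w)^a}(w)$ and $\|f_w\|_p\le1$, then $f_w\to0$ weakly in $X^p$ as $|w|\to1$.
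\end{lemma}

\begin{proof}
Write $f_w=E_wQ$ and $D=L(w)^a$. If $|y|=1-1/(2D)$, then $\rho(y,w)\ge1/(2D)$ and $\delta(\varphi_w(y))\gtrsim\delta(w)/D$. The standard bound $|f(x)|\lesssim\delta(x)^{-(d+\beta)/p}\|f\|_p$, together with \eqref{eq:Einv} and \eqref{eq:poly}, gives $\|Q\|_{C^{m_0}}\lesssim D^C\delta(w)^{-(d+\beta)/p}$. By Lemma \ref{lem:size}, $f_w=O(D^C\delta(w)^{(d+\beta)/q})$ on compact subsets of $\bbB$. This tends to zero, and $X^p$ is reflexive.
\end{proof}

Harmonic functions cannot be multiplied by cut-off functions. The next lemma is a substitute, based on Whittaker's idea of building harmonic functions from analytic functions of one variable.

\begin{lemma}\label{lem:cut}
Fix $m\ge1$. Let $w=r\omega$ with $\omega\in\bbS$ and $0<r<1$, and let $K\ge1$ be an integer with $K(1-r)\le1$. For every $H\in\cP_m$ there is $H^\flat\in\cP_{m+m_0K}$ which vanishes to order $m_0$ at $w$ and satisfies
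\[
|H(y)-H^\flat(y)|\lesssim\|H\|_\infty\big(|y+\omega|/2\big)^K,\qquad y\in\overline\bbB .
\]
\end{lemma}

\begin{proof}
In case (A) take $H^\flat=H$. In case (H) we may rotate so that $\omega=(1,0,\dots,0)$. Write $y=(y_1,y')$, and put $\zeta_\xi(y)=y_1+\ii\,\xi\cdot y'$ for unit vectors $\xi\in\bbR^{n-1}$. Every polynomial in $\zeta_\xi$ is harmonic.

The powers $\zeta_\xi^\ell$ span the homogeneous harmonic polynomials of degree $\ell$. Indeed, if such a polynomial $G$ is orthogonal to all of them in the Fischer inner product, then $G(1,\pm\ii\xi)=0$ for all $\xi$. Modulo $y_1^2+\dots+y_n^2$ we can write $G=G_0(y')+y_1G_1(y')$, where $G_0$ and $G_1$ are homogeneous and have opposite parity. So $G_0$ and $G_1$ vanish on the unit sphere, and hence identically. Thus $G$ is a harmonic multiple of $|y|^2$, that is, $G=0$.

Consequently there is a finite set of vectors $\xi$, depending only on $m$ and $n$, such that $H=\sum_\xi g_\xi\circ\zeta_\xi$. Here the $g_\xi$ are polynomials of degree at most $m$ which are $\lesssim\|H\|_\infty$ on the unit disk. Put
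\[
\chi(\zeta)=\Big(1-\Big(\frac{1+\zeta}{1+r}\Big)^K\Big)^{m_0},\qquad H^\flat=\sum_\xi(\chi g_\xi)\circ\zeta_\xi .
\]
Since $\zeta_\xi(w)=r$, this polynomial vanishes to order $m_0$ at $w$. Since $(2/(1+r))^K\le e$, we have $|1-\chi(\zeta)|\lesssim(|1+\zeta|/2)^K$ for $|\zeta|\le1$. It remains to note that $|\zeta_\xi(y)|\le|y|$ and $|1+\zeta_\xi(y)|\le|y+\omega|$.
\end{proof}

\subsection{The Littlewood--Paley decomposition}

The two lemmas of this subsection are essentially known. We derive the precise forms that we need.

\begin{lemma}\label{lem:needlet}
Let $M>0$, and let $\theta$ range over a bounded subset of $C^\infty(\bbR)$ consisting of functions supported in $[1/2,2]$. Then, for $j\ge1$,
\[
\Big|\sum_\ell\theta(2^{-j}\ell)Z_\ell(x,\omega)\Big|\lesssim\frac{2^{jd}}{(1+2^j\rho(x,\omega))^{M}},\qquad |x|\le1+2^{-j},\ \omega\in\bbS .
\]
The same bound holds for $W_j$, $j\ge0$.
\end{lemma}

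\begin{proof}
First let $|x|=1$. In case (H) this is the localization estimate for smoothed sums of zonal harmonics; see \cite{NPW} or \cite[Section 2.6]{DX}. In case (A) the sum is $\sum_\ell\theta(2^{-j}\ell)\binom{\ell+n-1}{n-1}\zeta^\ell$ with $\zeta=\langle x,\omega\rangle$. Multiplication by $(1-\zeta)^m$ replaces the coefficients by their $m$-th differences, which are $O(2^{j(n-1-m)})$. This gives the estimate.

For $|x|=r>0$ apply the result on $\bbS$ to the function $t\mapsto\theta(t)r^{2^jt}$. Each of its $C^m$-norms is $\lesssim(1+2^j|1-r|)^{-M}$, and $\rho(x,\omega)\le|1-r|+\rho(x/r,\omega)$. The estimate for $W_0$ is trivial.
\end{proof}

\begin{lemma}\label{lem:LP}
For $b\ge0$, $f\in\cO$ and finitely many $h_j\in L^p(\sigma)$,
\begin{align}
\sum_j(1+j)^{bp}2^{-j\beta}\|\Delta_jf\|_{p,\bbS}^p&\lesssim\|L^bf\|_p^p,\label{eq:analysis}\\
\Big\|\sum_j2^{j\beta/p}\Delta_jh_j\Big\|_p^p&\lesssim\sum_j\|h_j\|_{p,\bbS}^p.\label{eq:synthesis}
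\end{align}
\end{lemma}

\begin{proof}
If $2^{-j-2}\le1-r\le2^{-j-1}$, then Lemma \ref{lem:needlet} for the multiplier $\eta_j(\ell)r^{-\ell}$ gives $\|\Delta_jf\|_{p,\bbS}\lesssim\|f(r\,\cdot)\|_{p,\bbS}$. Integration in $r$ yields \eqref{eq:analysis}. Next, let $f$ be the sum in \eqref{eq:synthesis} and let $1-r\approx2^{-i}$. By Lemma \ref{lem:needlet},
\[
2^{-i\beta/p}\|f(r\,\cdot)\|_{p,\bbS}\lesssim\sum_j2^{(j-i)\beta/p}(1+2^{j-i})^{-\beta}\|h_j\|_{p,\bbS}.
\]
Young's inequality in $\ell^p$ now gives \eqref{eq:synthesis}.
\end{proof}

\subsection{Approximation by test functions}

\begin{lemma}\label{lem:approx}
Fix $0<\eps<1$ and $b,C_1\ge0$. Let $w$ be sufficiently close to $\bbS$ and let $1\le N\le L(w)^3$. Suppose that
\[
f=\sum_{j:\ 1\le2^j\delta(w)\le N}2^{j\beta/p}\Delta_jh_j,
\]
where the $h_j$ are supported in $\{\omega:\rho(\omega,w)\le C_1\delta(w)\}$. Then there is $\tilde f\in\cV_{NL(w)^\eps}(w)$ with
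\[
\|L^b(f-\tilde f)\|_p\lesssim L(w)^{-1}\Big(\sum_j\|h_j\|_{p,\bbS}^p\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
Assume that $\sum_j\|h_j\|^p_{p,\bbS}=1$, and let $m$ be a large integer. We first estimate the derivatives of $F=E_w^{-1}f$. Let $j$ occur in the sum and let $\rho(\omega,w)\le C_1\delta(w)$. Let $y\in\overline\bbB$, $|y'-y|\le\rho(y,w)^2/(6N)$ and $x'=\varphi_w(y')$. Then $\rho(y',w)\approx\rho(y,w)$, and \eqref{eq:mob} gives $\delta(x')\ge-2\delta(w)/N$. Hence $|x'|\le1+2^{-j}$. Moreover, as $2^{-j}\le\delta(w)$,
\[
\frac1{\rho(y',w)}=\frac{\rho(x',w)}{\delta(w)}\lesssim1+2^j\rho(x',\omega).
\]
By Lemma \ref{lem:needlet} with $M=\gamma+2m$, the function $E_w^{-1}W_j(\cdot,\omega)$ is therefore $\lesssim2^{jd}\rho(y,w)^{2m}$ at $y'$. By the Cauchy estimates its $C^m$-norm is $\lesssim2^{jd}N^m$. Since $\|h_j\|_{1,\bbS}\lesssim\delta(w)^{d/q}$, we obtain
\[
\|F\|_{C^m}\lesssim N^{m+d+\beta}\delta(w)^{-(d+\beta)/p}.
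\]

Let $D=NL(w)^\eps$ and $G=\sum_{\ell>D}F_\ell$. Applying \eqref{eq:hom} to $(y\cdot\nabla)^mF=\sum\ell^mF_\ell$, we get
\[
\|G\|_{C^{m_0}}\lesssim D^{d+m_0-m}\|F\|_{C^m}\lesssim L(w)^{C-\eps m}\delta(w)^{-(d+\beta)/p},
\]
where the exponent $C$ does not depend on $m$. Let $H$ be the Taylor polynomial of $G$ at $w$ of degree less than $m_0$, with $H=0$ in case (A). It is regular. For $w$ near $\bbS$ the expansion of $f$ has no terms of degree less than $m_0$, so $F$ vanishes to order $m_0$ at $w$. So does $G-H$. Hence $\tilde f=E_w(F-G+H)$ belongs to $\cV_D(w)$. For large $m$, Lemma \ref{lem:size} applied to $G-H$ gives the required estimate.
\end{proof}

\section{Proofs of the main results}\label{sec5}

Until the sufficiency in Theorem \ref{thm:main} has been proved, we fix a symbol $u$ of order $\kappa$ and $a>2$, and we assume that
\begin{equation}\label{eq:hyp}
\tau_a(w)\le A\qquad\text{for all $w$ sufficiently close to $\bbS$.}
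\end{equation}
Implied constants may depend on $u$ and $A$. The assumption is unchanged if $(u,p)$ is replaced by $(\overline u,q)$. So every estimate below has a symmetric version, with the two arguments of $\Lambda$ and the exponents $p,q$ interchanged. We put $\eps=(\min\{a,3\}-2)/9$.

The first result is the heart of the proof, and it is the only one in which the Toeplitz structure of $\Lambda$ is used. Roughly, it says that the part of $T_uf$ of frequency $2^k$ near $\omega\in\bbS$ is controlled by the values of $f$ on the horoball
\[
\Omega_{k,R}(\omega)=\{x\in\bbB:\rho(x,\omega)^2\le Rk^22^{-k}\delta(x)\}.
\]
At that frequency $u$ can amplify an error only by a power of $2^k$. Polynomials of degree $O(k)$ give approximations which are accurate enough to make up for this.

\begin{proposition}\label{prop:horo}
There is $b_0=b_0(n,\lambda)$ such that for every $M>0$ the following holds with some $R>0$ and all large $k$. Let $f$ be regular near the ball $|x|\le1+k2^{-k}$, and let $\|f\|_{(k)}$ be its maximum modulus on that ball. Fix $\mu\in\bbR$, and let $v(\omega)=(1+\rho(\omega,\omega_0)/t_0)^\mu$ with $\omega_0\in\bbS$ and $t_0\ge2^{-k}$. If $|f|\le v(\omega)$ on $\Omega_{k,R}(\omega)$ for every $\omega\in\bbS$, then for all $h\in L^1(\sigma)$,
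\[
|\Lambda(f,\Delta_kh)|\lesssim k^{b_0}2^{-k\beta}\int_\bbS v|h|\dd\sigma+2^{-Mk}\|f\|_{(k)}\|h\|_{1,\bbS}.
\]
\end{proposition}

\begin{proof}
Let $s=M'k$, where $M'\ge12$ is a large integer to be fixed at the end. Implied constants may depend on $M'$. However, the exponent $C$ in $k^C$ will depend only on $n,\lambda$, and the one in $2^{Ck}$ only on $n,\lambda,\kappa$. Let
\[
J=[\,s2^{-k}/12,\ 12s2^{-k}\,].
\]
In Steps 1--3 we fix $t\in J$ and $\omega\in\bbS$, and we put $r=1-t$ and $w=r\omega$. Thus $\delta(w)\approx t\approx k2^{-k}$ and $L(w)\approx k$.

\emph{Step 1: a concentrated test function.}
Let $\Theta(x,\omega)$ be the Poisson kernel $\delta(x)/|x-\omega|^n$ in case (H), and $(1-\langle x,\omega\rangle)^{-\gamma}$ in case (A). Then $\Theta=\sum c_\ell Z_\ell$, where $c_\ell=1$ in case (H), and
\[
c_\ell=\frac{\Gamma(n)\Gamma(\ell+\gamma)}{\Gamma(\gamma)\Gamma(\ell+n)}\approx(1+\ell)^\beta
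\]
in case (A). With $\pi_\ell(t)=\binom{\ell-1}{s-1}t^s(1-t)^{\ell-s}$, define
\begin{equation}\label{eq:Phi}
\Phi_w(x)=\frac{t^{s-1}}{c_{2^k}(s-1)!}\,\partial_r^s\Theta(rx,\omega)=\sum_{\ell\ge s}\frac{\ell\,\pi_\ell(t)}{t}\,\frac{c_\ell}{c_{2^k}}\,Z_\ell(x,\omega).
\end{equation}

We claim that $\Phi_w\in\cV_{s+1}(w)$. In case (A), $\Phi_w$ is a multiple of $\rho_w^{-\gamma}(\rho_w^{-1}-1)^s$, and $1/\rho_w(\varphi_w(y))=\rho_w(y)/\delta(w)$ is affine in $y$. In case (H) put $\xi=x-\omega/r$. The map $\varphi_w$ is $x\mapsto\xi/|\xi|^2$ followed by a similarity, and $\rho_w(x)=r|\xi|$. Hence $E_w\cP_D$ is spanned by the harmonic functions of $\xi\neq0$ which are homogeneous of degree $2-n-\ell$ with $0\le\ell\le D$. Now
\[
\Theta(rx,\omega)=-2r^{1-n}\,\xi\cdot\omega\,|\xi|^{-n}-r^{2-n}|\xi|^{2-n},
\]
and each differentiation in $r$ raises $\ell$ by at most one. Finally, $\Phi_w$ vanishes to order $s\ge m_0$ at $0=\varphi_w(w)$. This proves the claim.

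The numbers $\pi_\ell(t)$ form the distribution of a sum of $s$ independent geometric random variables with mean $1/t$. Minkowski's inequality gives $\sum_\ell\ell^m\pi_\ell(t)\lesssim(s/t)^m\approx2^{km}$ for every fixed $m\ge1$. Therefore
\begin{equation}\label{eq:PhiCm}
\|\Phi_w\|_{C^m}\lesssim t^{-1}2^{k(d+m)},\qquad m\ge0 .
\end{equation}
For $x\in\overline\bbB$, the function $\zeta\mapsto\Theta(\zeta x,\omega)$ extends analytically to the disk $|\zeta-r|\le\rho(x,w)/2$, and there it is $\lesssim\rho(x,w)^{-n-\beta}$. In case (H) this is seen from the factorization $1-2\zeta x\cdot\omega+\zeta^2|x|^2=(1-\zeta z)(1-\zeta\overline z)$, where $z\in\bbC$, $|z|=|x|$ and $|1-rz|=\rho(x,w)$. Cauchy's inequality gives $|\Phi_w(x)|\lesssim st^{-1-n-\beta}(2t/\rho(x,w))^s$. Hence
\begin{equation}\label{eq:Phitail}
|\Phi_w(x)|\lesssim2^{Ck-s}\qquad\text{if }\rho(x,w)\ge4t .
\end{equation}
For large $M'$, \eqref{eq:PhiCm} and \eqref{eq:Phitail} imply
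\begin{equation}\label{eq:Phinorm}
\|\Phi_w\|_q\lesssim2^{kd}\,t^{(d+\beta)/q-1}.
\end{equation}

\emph{Step 2: a test function which is close to $f$ where $\rho(x,w)\le4t$.}
By \eqref{eq:Einv}, $\varphi_w$ maps this region into
\[
Y=\{y\in\overline\bbB:\rho(y,w)\ge1/4\}.
\]
Let $F=E_w^{-1}f$. The second identity in \eqref{eq:mob} shows that $\varphi_w$ maps the following sets into the ball $|x|\le1+k2^{-k}$: the ball $|y|\le1+4^{-k}$, and all balls of a small radius $c=c(M')$ with centers in $Y$. So $F$ is regular on these sets and is $\lesssim2^{Ck}\|f\|_{(k)}$ there.

Fix $y\in Y$ and let $\vartheta(\zeta)=\sum_\ell\zeta^\ell F_\ell(y)$. By \eqref{eq:hom}, $\vartheta$ is analytic near the closed unit disk and is $\lesssim2^{Ck}\|f\|_{(k)}$ on that disk. For real $\zeta$ we have $\vartheta(\zeta)=F(\zeta y)$. So the Cauchy estimates for $F$ at $y$ show that $\vartheta$ extends, with the same bound, to a neighborhood of a disk $|\zeta-1|\le c'$, where $0<c'=c'(M')<1$. Let $\mathcal C$ be the boundary of the union of the two disks.

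We now use Euler's summation method (see \cite{Ha}). For an integer $K$ put
\[
Q_0=\sum_{\ell<K}\theta_\ell F_\ell,\qquad\theta_\ell=2^{-K}\sum_{i>\ell}\binom Ki\in[0,1].
\]
Then
\[
F(y)-Q_0(y)=\frac1{2\pi\ii}\int_{\mathcal C}\vartheta(\zeta)\Big(\frac{1+\zeta^{-1}}2\Big)^K\frac{\mathrm{d}\zeta}{\zeta-1},
\]
because the residues at $1$ and $0$ are $F(y)$ and $-Q_0(y)$. On $\mathcal C$ we have $|\zeta|\ge1$ and $|\zeta-1|\ge c'$. On $Y$ we have $|y-\omega|\ge1/4-t\ge1/8$. Hence there is $\theta=\theta(M')<1$ such that $|1+\zeta^{-1}|\le2\theta$ on $\mathcal C$ and $|y+\omega|\le2\theta$ on $Y$. We choose $K\approx k$ with $\theta^K\le2^{-s}$.

If $|y|=1-1/(2K)$ and $x=\varphi_w(y)$, then by \eqref{eq:mob} and \eqref{eq:Einv},
\[
\frac{\rho(x,\omega)^2}{\delta(x)}\le\frac{4\rho(x,w)^2}{\delta(x)}=\frac{4\delta(w)}{\delta(y)}\le16Kt .
\]
Thus $x\in\Omega_{k,R}(\omega)$ for a suitable $R=R(M')$. Let $f^\sharp$ be the supremum of $|f|$ over this horoball, so that $f^\sharp\le\min\{v(\omega),\|f\|_{(k)}\}$. By \eqref{eq:Einv} and \eqref{eq:poly}, $\|Q_0\|_{C^{m_0}}\lesssim k^Cf^\sharp$.

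Let $H$ be the Taylor polynomial of $Q_0$ at $w$ of degree less than $m_0$, and let $H^\flat$ be given by Lemma \ref{lem:cut} with the present $K$. Put
\[
Q=Q_0-H+H^\flat,\qquad\tilde f=E_wQ .
\]
Then $\tilde f\in\cV_D(w)$ with $D\lesssim k$. We have $\|Q\|_\infty\lesssim k^Cf^\sharp$, and hence $\|Q\|_{C^m}\lesssim k^{C+m}f^\sharp$ by \eqref{eq:poly}. On $Y$ we have $|F-Q|\lesssim2^{Ck-s}\|f\|_{(k)}$. Using Lemma \ref{lem:size}, we conclude that
\begin{equation}\label{eq:ftilde}
\|\tilde f\|_p\lesssim k^Ct^{(d+\beta)/p}v(\omega),\qquad |f(x)-\tilde f(x)|\lesssim2^{Ck-s}\|f\|_{(k)}\quad\text{if }\rho(x,w)\le4t .
\end{equation}

\emph{Step 3: application of the test.}
Consider the product $\phi=(f-\tilde f)\overline{\Phi_w}$. Since $\rho(\cdot,w)\ge t$ on $\overline\bbB$, the derivatives of $\varphi_w$ and $\rho_w^{-\gamma}$ of order at most $2\kappa$ are $\lesssim2^{Ck}$. So $\|f-\tilde f\|_{C^{2\kappa}}\lesssim2^{Ck}\|f\|_{(k)}$, and \eqref{eq:PhiCm} gives $\|\phi\|_{C^{2\kappa}}\lesssim2^{Ck}\|f\|_{(k)}$. By \eqref{eq:Phitail} and \eqref{eq:ftilde}, one of the two factors of $\phi$ is small at each point of $\overline\bbB$, so that $\|\phi\|_\infty\lesssim2^{Ck-s}\|f\|_{(k)}$. The interpolation inequality $\|\phi\|_{C^\kappa}^2\lesssim\|\phi\|_\infty\|\phi\|_{C^{2\kappa}}$ yields
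\[
|\Lambda(f-\tilde f,\Phi_w)|=|u(\phi)|\lesssim2^{Ck-s/2}\|f\|_{(k)}.
\]
Both $\tilde f$ and $\Phi_w$ are test functions at $w$ of degree $O(k)$. Since $a>2$, the assumption \eqref{eq:hyp} applies to this pair for large $k$. By \eqref{eq:Phinorm} and \eqref{eq:ftilde},
\begin{equation}\label{eq:onepacket}
|\Lambda(f,\Phi_w)|\lesssim k^C2^{kd}t^{d+\beta-1}v(\omega)+2^{Ck-s/2}\|f\|_{(k)}.
\end{equation}

\emph{Step 4: superposition.}
The function $\ell\pi_\ell(t)/t$ on $(0,1)$ is the probability density of the $s$-th smallest of $\ell$ independent uniform random variables. This variable is less than $t$ with probability at most $\binom\ell st^s\le(e\ell t/s)^s$. By Markov's inequality it exceeds $t$ with probability at most $2^s(1-t/2)^\ell$. Hence
\begin{equation}\label{eq:mass}
0\le1-\int_J\frac{\ell\,\pi_\ell(t)}t\dd t\le2^{1-s},\qquad2^{k-1}\le\ell\le2^{k+1}.
\end{equation}
Define $\tilde h$ in the same way as $\Delta_kh$, but with the multiplier $\eta_k(\ell)c_{2^k}/c_\ell$. By \eqref{eq:Phi} and \eqref{eq:mass},
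\[
\Big\|\Delta_kh-\int_J\int_\bbS\Phi_{(1-t)\omega}\,\tilde h(\omega)\dd\sigma(\omega)\dd t\Big\|_{C^\kappa}\lesssim2^{Ck-s}\|h\|_{1,\bbS}.
\]
By Stirling's formula, Lemma \ref{lem:needlet} applies to the multiplier of $\tilde h$. Also $v(\omega)\lesssim v(\omega')(1+2^k\rho(\omega,\omega'))^{|\mu|}$. It follows that $\int v|\tilde h|\dd\sigma\lesssim\int v|h|\dd\sigma$ and $\|\tilde h\|_{1,\bbS}\lesssim\|h\|_{1,\bbS}$. Integrating \eqref{eq:onepacket}, we arrive at
\[
|\Lambda(f,\Delta_kh)|\lesssim k^C2^{-k\beta}\int_\bbS v|h|\dd\sigma+2^{Ck-s/2}\|f\|_{(k)}\|h\|_{1,\bbS}.
\]
It remains to take $M'\ge2(C+M)$.
\end{proof}

We split $\Lambda$ into blocks. For $h\in L^p(\sigma)$ and $h'\in L^q(\sigma)$ let
\[
\Lambda_{jk}(h,h')=2^{j\beta/p+k\beta/q}\Lambda(\Delta_jh,\Delta_kh'),
\]
and let $\|\Lambda_{jk}\|<\infty$ be the norm of this form. For $f,g\in\cO$ we have
\begin{equation}\label{eq:blocks}
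\Lambda(f,g)=\sum_{j,k\ge0}\Lambda_{jk}(f_j,g_k),\qquad f_j=2^{-j\beta/p}\Delta_jf|_\bbS,\quad g_k=2^{-k\beta/q}\Delta_kg|_\bbS .
\end{equation}
The next lemma shows that, for $j\le k$, the block $\Lambda_{jk}$ essentially acts over the distance
\[
t_{jk}=2^{-j}+k2^{-(j+k)/2}.
\]

\begin{lemma}\label{lem:log}
{\rm(i)} Fix $c>0$. If $k$ is large, $j\le k$, and $\rho(\omega,\omega')\ge ck^\eps t_{jk}$ whenever $h(\omega)h'(\omega')\ne0$, then
\[
|\Lambda_{jk}(h,h')|\lesssim k^{-3}\|h\|_{p,\bbS}\|h'\|_{q,\bbS}.
\]
{\rm(ii)} With $b_1=b_0+d$ we have, for all $f,g\in\cO$,
\[
|\Lambda(f,g)|\lesssim\min\big\{\|L^{b_1}f\|_p\|g\|_q,\ \|f\|_p\|L^{b_1}g\|_q\big\}.
\]
\end{lemma}

\begin{proof}
Let $j\le k$ and $x\in\Omega_{k,R}(\omega')$. Since $\delta(x)\le2\rho(x,\omega)$,
\[
\rho(\omega,\omega')\lesssim\rho(x,\omega)+\big(k^22^{-k}\rho(x,\omega)\big)^{1/2}\le t_{jk}\big(1+2^j\rho(x,\omega)\big).
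\]
By Lemma \ref{lem:needlet}, $|W_j(x,\omega)|\lesssim2^{jd}(1+\rho(\omega,\omega')/t_{jk})^{-m}$ for every $m$. Moreover, $\|W_j(\cdot,\omega)\|_{(k)}\lesssim2^{jd}e^{2k}$. We apply Proposition \ref{prop:horo} to a multiple of $W_j(\cdot,\omega)$, with $\mu=-m$. As $t_{jk}\ge2^{-k}$, the error term is absorbed by the main term if $M=m+\beta+3$. Integration in $\omega$ gives
\[
|\Lambda_{jk}(h,h')|\lesssim k^{b_0}2^{-(k-j)\beta/p}\iint\frac{2^{jd}\,|h(\omega)|\,|h'(\omega')|}{(1+\rho(\omega,\omega')/t_{jk})^{m}}\dd\sigma(\omega)\dd\sigma(\omega').
\]
Note that $2^jt_{jk}\le1+k$. In the situation of (i), Schur's test gives the bound $k^{b_1-\eps(m-d)}$, and we take $m$ large.

Without the condition on the supports, Schur's test gives $\|\Lambda_{jk}\|\lesssim k^{b_1}2^{-(k-j)\beta/p}$. Together with the symmetric estimate, this shows that for some $c'>0$ and all $j,k\ge0$,
\[
\|\Lambda_{jk}\|\lesssim(1+\min\{j,k\})^{b_1}2^{-c'|j-k|}.
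\]
Now (ii) follows from \eqref{eq:blocks}, \eqref{eq:analysis} and Young's inequality.
\end{proof}

It remains to remove the logarithm in (ii). We begin with the blocks far from the diagonal, which play the role of the paraproducts in the $T(1)$ theorem.

\begin{lemma}\label{lem:far}
If $k$ is large and $2^{k-j}\ge k^{2+\eps}$, then
\[
\|\Lambda_{jk}\|\lesssim k^{-\eps\beta/(2p)}\big(k^{2+\eps}2^{j-k}\big)^{\beta/p}+k^{-3}.
\]
\end{lemma}

\begin{proof}
Put $t=k^22^{-k}$ and $\eps'=\eps\beta/(2d+2\beta)$. Fix an integer $m\ge2d+2$ with $\eps'm/2\ge b_0+3$. Let $f=\Delta_jh$ and
\[
h^*(\omega)=\int_\bbS2^{jd}\big(1+2^j\rho(\omega,\omega')\big)^{-d-1}|h(\omega')|\dd\sigma(\omega').
\]
Partition $\bbS$ into cells $\Gamma$ of size $t$, and put $h_\Gamma=h^*(\omega_\Gamma)$. The function $h^*$ changes by at most a constant factor over $\rho$-distances $t\le2^{-j}$. Hence
\begin{equation}\label{eq:hstar}
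\sum_\Gamma t^dh_\Gamma^p\lesssim\|h^*\|_{p,\bbS}^p\lesssim\|h\|_{p,\bbS}^p .
\end{equation}

Fix a cell $\Gamma$ and write $\omega_0=\omega_\Gamma$. Let $w$ be the positive multiple of $\omega_0$ with $\delta(w)=k^{\eps'}t$. Then $\delta(w)\le2^{-j}$ and $\varphi_w(\omega_0)=-\omega_0$. By Lemma \ref{lem:needlet},
\begin{equation}\label{eq:growth}
|f(x)|\lesssim h_\Gamma\big(1+2^j\rho(x,\omega_0)\big)^{d+1},\qquad|x|\le1+2^{-j}.
\end{equation}
By \eqref{eq:mob}, $\varphi_w$ maps a ball of fixed small radius about $-\omega_0$ into the set where $|x|\le1+2^{-j}$ and $\rho(x,\omega_0)\lesssim\delta(w)$. So $F=E_w^{-1}f$ is $\lesssim h_\Gamma$ on this ball. Let $H$ be the Taylor polynomial of $F$ at $-\omega_0$ of degree less than $m$. Let $H^\flat$ be given by Lemma \ref{lem:cut} with $K=m$, and put $\tilde f=E_wH^\flat$. Then $\tilde f$ is a test function at $w$ of bounded degree, $\|H^\flat\|_\infty\lesssim h_\Gamma$, and Lemma \ref{lem:size} gives $\|\tilde f\|_p\lesssim\delta(w)^{(d+\beta)/p}h_\Gamma$.

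Let $g=2^{k\beta/q}\Delta_k(\chi_\Gamma h')$. Lemma \ref{lem:approx}, with $q$ in place of $p$, $b=b_1$ and $N=k^{2+\eps'}$, provides a test function $\tilde g$ at $w$ of degree $O(k^{2+2\eps})$. We estimate $\Lambda(\tilde f,\tilde g)$ by \eqref{eq:hyp} and \eqref{eq:synthesis}, and $\Lambda(\tilde f,g-\tilde g)$ by Lemma \ref{lem:log}(ii). The result is
\begin{equation}\label{eq:far1}
|\Lambda(\tilde f,g)|\lesssim(k^{\eps'}t)^{(d+\beta)/p}\,h_\Gamma\|\chi_\Gamma h'\|_{q,\bbS}.
\end{equation}

Next we show that
\begin{equation}\label{eq:contact}
|f(x)-\tilde f(x)|\lesssim h_\Gamma\big(\rho(x,\omega_0)/\delta(w)\big)^{m/2},\qquad x\in\overline\bbB .
\end{equation}
For $y=\varphi_w(x)$, \eqref{eq:mob} gives $|y+\omega_0|^2\le2\rho(y,-\omega_0)\lesssim\rho(x,\omega_0)/\delta(w)$. If this ratio is smaller than a suitable constant, then Taylor's formula and Lemma \ref{lem:cut} give $|F(y)-H^\flat(y)|\lesssim h_\Gamma|y+\omega_0|^m$, which implies \eqref{eq:contact}. Otherwise \eqref{eq:contact} follows from \eqref{eq:growth} and $|\tilde f|\lesssim h_\Gamma$.

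On $\Omega_{k,R}(\omega)$ we have $\rho(x,\omega)\le2Rt$. So \eqref{eq:contact} shows that on this set
\[
|f-\tilde f|\lesssim h_\Gamma k^{-\eps'm/2}\big(1+\rho(\omega,\omega_0)/t\big)^{m/2}.
\]
Since $k2^{-k}\le\delta(w)/k$, both $\varphi_w$ and $\delta(w)/\rho_w$ are bounded on the ball $|x|\le1+k2^{-k}$. Together with \eqref{eq:growth} this gives $\|f-\tilde f\|_{(k)}\lesssim2^{k(d+1)}h_\Gamma$. Proposition \ref{prop:horo} with $M=d+\beta+2$ and H\"older's inequality now yield
\begin{equation}\label{eq:far2}
|\Lambda(f-\tilde f,g)|\lesssim k^{-3}2^{-k\beta/p}t^{d/p}\,h_\Gamma\|\chi_\Gamma h'\|_{q,\bbS}.
\end{equation}
We add \eqref{eq:far1} and \eqref{eq:far2}, multiply by $2^{j\beta/p}$, and sum over $\Gamma$ using \eqref{eq:hstar}. This gives $\|\Lambda_{jk}\|\lesssim k^{\eps'(d+\beta)/p}(2^jt)^{\beta/p}+k^{-3}$, which is the assertion.
\end{proof}

Near the diagonal the blocks cannot be estimated one at a time, since about $\log k$ of them remain for each $k$. We group them so that only boundedly many groups interact. This is in the spirit of operator norm localization \cite{CTWY} and of the decompositions in \cite{Su}.

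\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume \eqref{eq:hyp}. Divide $\bbN_0$ into consecutive intervals $I$, where $I$ has $\lceil\eps\log_2(2+\min I)\rceil$ elements. Let $k_0$ be the left endpoint of one of them. The terms of \eqref{eq:blocks} with $j,k<k_0$ define a bounded operator of finite rank. We will prove that
\begin{equation}\label{eq:goal}
\Big|\sum_{\max\{j,k\}\ge k_0}\Lambda_{jk}(f_j,g_k)\Big|\le(CA+o(1))\|f\|_p\|g\|_q\qquad\text{as }k_0\to\infty .
\end{equation}
In this proof $C$ depends only on $n,\lambda,p,a$, whereas $o(1)$ may depend on $u$ and $A$, but not on $f$ and $g$. By \eqref{eq:analysis} we have $\sum\|f_j\|^p_{p,\bbS}\le C\|f\|_p^p$ and $\sum\|g_k\|^q_{q,\bbS}\le C\|g\|_q^q$.

We group the terms according to the intervals $I\ni j$ and $I'\ni k$. By symmetry it suffices to consider pairs with $\min I\le\min I'$, so that $\min I'\ge k_0$. Call such a pair \emph{close} if
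\[
2^{\min I'-\max I}<(\max I')^{2+\eps}.
\]
If the pair is not close, then Lemma \ref{lem:far} applies to all its terms. In the range of that lemma, the matrix $(k^{2+\eps}2^{j-k})^{\beta/p}$ has bounded row and column sums. Also $\sum_{k\ge k_0}\sum_{j\le k}k^{-3}=o(1)$. So, by Schur's test, the total contribution of these pairs is $o(1)\|f\|_p\|g\|_q$.

Now let $(I,I')$ be close, and put $j_*=\min I$ and $k_*=\min I'$. Both intervals have $\eps\log_2k_*+O(1)$ elements, and $2^{k_*-j_*}\lesssim k_*^{2+2\eps}$. In particular, each interval belongs to at most $C$ close pairs. Partition $\bbS$ into cells of size
\[
t=k_*^\eps\,t_{j_*k_*}.
\]
For $j\in I$ and $k\in I'$ we split $\Lambda_{jk}(f_j,g_k)$ into the terms $\Lambda_{jk}(\chi_\Gamma f_j,\chi_{\Gamma'}g_k)$. If $\Gamma$ and $\Gamma'$ are not neighbors, then $\rho>t$ on $\Gamma\times\Gamma'$. We add up the kernel estimate in the proof of Lemma \ref{lem:log}, or its symmetric version if $j>k$, over all such pairs of cells. Schur's test, used as in part (i) of that lemma, bounds their total by a multiple of $k_*^{-3}\|f_j\|_{p,\bbS}\|g_k\|_{q,\bbS}$. After summation over $j$, $k$ and all close pairs, this is again $o(1)\|f\|_p\|g\|_q$.

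What is left is the sum, over neighbors $\Gamma,\Gamma'$, of the terms $\Lambda(f^\Gamma,g^{\Gamma'})$, where
\[
f^\Gamma=\sum_{j\in I}2^{j\beta/p}\Delta_j(\chi_\Gamma f_j),\qquad g^{\Gamma'}=\sum_{k\in I'}2^{k\beta/q}\Delta_k(\chi_{\Gamma'}g_k).
\]
Let $w$ be the positive multiple of $\omega_\Gamma$ with $\delta(w)=t$. Then $L(w)\approx k_*$, $2^{j_*}\delta(w)\ge1$, and $\rho(\cdot,w)\lesssim\delta(w)$ on $\Gamma\cup\Gamma'$. The numbers $N=2^{\max I}t$ and $N'=2^{\max I'}t$ are at least one, and
\[
NN'\lesssim k_*^{4\eps}\big(2^{(k_*-j_*)/2}+k_*\big)^2\lesssim k_*^{2+6\eps}.
\]
So Lemma \ref{lem:approx} applies to $f^\Gamma$ and $g^{\Gamma'}$, with $b=b_1$. It gives test functions $\tilde f,\tilde g$ at $w$ whose degrees have product at most $NN'L(w)^{2\eps}$. For large $k_0$ this is at most $L(w)^a$, by the choice of $\eps$. Write
\[
\Lambda(f^\Gamma,g^{\Gamma'})=\Lambda(\tilde f,\tilde g)+\Lambda(f^\Gamma-\tilde f,g^{\Gamma'})+\Lambda(\tilde f,g^{\Gamma'}-\tilde g).
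\]
We use \eqref{eq:hyp} for the first term and Lemma \ref{lem:log}(ii) for the other two. In view of \eqref{eq:synthesis} we obtain
\[
|\Lambda(f^\Gamma,g^{\Gamma'})|\le(CA+o(1))\Big(\sum_{j\in I}\|\chi_\Gamma f_j\|_{p,\bbS}^p\Big)^{1/p}\Big(\sum_{k\in I'}\|\chi_{\Gamma'}g_k\|_{q,\bbS}^q\Big)^{1/q}.
\]
Applying H\"older's inequality, first over neighbors and then over close pairs, proves \eqref{eq:goal}.

Thus \eqref{eq:hyp} implies that $T_u$ is bounded and $\|T_u\|_{\rm ess}\le CA$. Since $A$ can be any number greater than $\limsup\tau_a$, this proves the sufficiency of both conditions and the upper bound in \eqref{eq:ess}.

Conversely, let $T_u$ be bounded. Then $\tau_a\le\|T_u\|$. If $S$ is compact and $f,g$ are as in \eqref{eq:tau}, then $|\Lambda(f,g)|\le\|T_u-S\|+\|Sf\|_p$. By Lemma \ref{lem:weak} the last term tends to zero as $|w|\to1$, uniformly in $f$. This gives the lower bound in \eqref{eq:ess}.
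\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:T1}]
If $T_u$ is bounded, then $T_{\overline u}$ is its adjoint, and \eqref{eq:T1} holds. Conversely, \eqref{eq:T1} implies $\tau_{2b}\le C$, since $DD'\le L(w)^{2b}$ forces $\min\{D,D'\}\le L(w)^b$.
\end{proof}

From now on we are in case (A) with $p=2$. Here $U_w=\delta(w)^{-\gamma/2}E_w$ is a unitary involution of $A^2_\lambda$, and $U_wk_z$ is a unimodular multiple of $k_{\varphi_w(z)}$. Also $U_wT_\psi U_w=T_{\psi\circ\varphi_w}$ in the sense of forms on $\cO$.

\begin{proof}[Proof of Corollary \ref{cor:matrix}]
The matrix $M_D(w)$ represents $\Lambda$ in the orthonormal basis $(U_we_\alpha)_{|\alpha|\le D}$ of $\cV_D(w)$. Hence $\tau_a(w)\le\|M_{L(w)^a}(w)\|\le\tau_{2a}(w)$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{lemma}\label{lem:rep}
Every $f\in\cV_D(w)$ can be written as $f=\int k_z\dd\nu(z)$, where $\nu$ is supported in $\{z:|\varphi_w(z)|\le1-1/(2D)\}$ and has total variation $\lesssim D^{n/2}\|f\|_2$. If $a$ is fixed and $D\le L(w)^a$, then $L(z)\approx L(w)$ on this set.
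\end{lemma}

\begin{proof}
For the first assertion we may apply $U_w$ and assume $w=0$. Let $\chi$ be the characteristic function of the ball $|z|\le1-1/(2D)$. The operator $T_\chi$ is diagonal, and integration in polar coordinates shows that its eigenvalues on $\cP_D$ are $\gtrsim1$. Thus
\[
f=T_\chi f'=\int_\bbB\chi(z)f'(z)\delta(z)^{-\gamma/2}k_z\dd V_\lambda(z)
\]
with $\|f'\|_2\lesssim\|f\|_2$. Since $\int\chi\delta^{-\gamma}\dd V_\lambda\lesssim D^n$, the Cauchy--Schwarz inequality bounds the total variation. The second assertion holds because $1/D\lesssim\delta(z)/\delta(w)\lesssim D$ by \eqref{eq:mob}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Choose $a>2$ with $an/2<c$. If \eqref{eq:two} holds, we apply Lemma \ref{lem:rep} to both test functions in \eqref{eq:tau} and get $\tau_a(w)\lesssim L(w)^{an/2-c}$. If \eqref{eq:rkt} holds, we apply it to the one of smaller degree and get $\tau_a(w)\lesssim L(w)^{an/4-c/2}$. In either case $T_u$ is compact by Theorem \ref{thm:main}.
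\end{proof}

\section{Examples}\label{sec6}

To prove Theorem \ref{thm:sharp} we approximate rank-one operators $(g\otimes f)h=\langle h,f\rangle g$ by Toeplitz operators, and move their symbols towards the boundary. This scheme is taken from Looi \cite{Looi}. To reach the critical exponents we need to know how large the approximating symbols are. The following lemma also explains why norms of matrices enter the criterion: up to a small error, every operator on $\cP_N$ comes from a symbol of size $C^N$.

\begin{lemma}\label{lem:realize}
Let $N\ge1$ be an integer, and let $S$ be an operator on $\cP_N$ with $\|S\|\le1$, extended by zero to the orthogonal complement. There is a smooth function $\phi$ supported in $\{|z|\le1/2\}$ with
\[
\|\phi\|_\infty\le C^N,\qquad\|T_\phi-S\|\le2^{-N},
\]
where $C=C(n,\lambda)$. If $S$ is self-adjoint, then $\phi$ can be chosen real.
\end{lemma}

\begin{proof}
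Define a linear functional on the polynomials in $z,\overline z$ by $u_0(z^\alpha\overline z^{\alpha'})=\langle Sz^\alpha,z^{\alpha'}\rangle$. On monomials in the $2n$ real coordinates it has modulus at most one, and it vanishes on those of degree greater than $2N$.

Let $r>0$ be small, and let $\nu$ be the normalized Lebesgue measure on the cube $[-r,r]^{2n}$. Let $R_\iota$ be the products of Legendre polynomials which form an orthonormal basis, in $L^2(\nu)$, of the polynomials of degree at most $4N$. As a polynomial in the coordinates divided by $r$, each $R_\iota$ has coefficients whose moduli add up to at most $C_1^N$. Here and below $C_1,C_2,\ldots$ do not depend on $r$ or $N$. Hence $|u_0(R_\iota)|\le C_1^Nr^{-2N}$. Define $\phi$ by
\[
\phi\dd V_\lambda=\sum_\iota u_0(R_\iota)R_\iota\dd\nu .
\]
The density on the right is bounded by $C_2^Nr^{-2N}$ on the cube, and $\phi\dd V_\lambda$ agrees with $u_0$ on polynomials of degree at most $4N$. So the entry $\langle(T_\phi-S)e_\alpha,e_{\alpha'}\rangle$ vanishes if $m=|\alpha|+|\alpha'|\le4N$. If $m>4N$, its modulus is at most $C_2^Nr^{-2N}(C_3r)^m\le(C_4\sqrt r)^m$. For a fixed small $r$, the sum of these bounds over all entries is at most $2^{-N-1}$. It remains to mollify $\phi$ and, if $S=S^*$, to take the real part.
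\end{proof}

By the theorem of Ryll and Wojtaszczyk \cite{RW}, there are homogeneous polynomials $Q_N$ of every degree $N\ge1$ with $\|Q_N\|_\infty\le C(n)\|Q_N\|_{2,\bbS}$. We normalize them by $\|Q_N\|_2=1$. Then $\|Q_N\|_\infty\lesssim N^{\beta/2}$, and therefore
\begin{equation}\label{eq:flat}
|\langle Q_N,k_z\rangle|\lesssim\delta(z)^{\gamma/2}N^{\beta/2}|z|^N\lesssim\min\{N^{-n/2},\delta(z)^{n/2}\}.
\end{equation}
Lemma \ref{lem:realize} would produce $Q_{N^2}\otimes1$ from a symbol of size $C^{N^2}$. A much smaller symbol is obtained by placing its pieces at hyperbolic midpoints.

\begin{lemma}\label{lem:midpoint}
For large $N$ there is $\phi\in C_c^\infty(\bbB)$, with $\delta\gtrsim1/N$ on its support, such that
\[
\|\phi\|_\infty\le\exp(CN\log^2N),\qquad\|T_\phi-Q_{N^2}\otimes1\|\lesssim1/N .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rep}, $Q_{N^2}$ is within distance $1/N$ of a finite sum $\sum_z\nu_zk_z$ with $|z|\le1-1/(2N^2)$ and $\sum|\nu_z|\lesssim N^n$. For each such $z$ let $y\in\bbB$ be the point with $z=2y/(1+|y|^2)$. Then $1-|y|\ge1/(2N)$, $\varphi_y(-y)=z$ and $\varphi_y(y)=0$. So $k_z\otimes1$ is a unimodular multiple of $U_y(k_{-y}\otimes k_y)U_y$.

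Truncating the expansions of $k_{\pm y}$ at degree $N'=\lceil N\log^2N\rceil$ changes them by $O(N^{-n-1})$ in norm. Hence Lemma \ref{lem:realize} gives $\phi_z$, supported in $\{|x|\le1/2\}$, with $\|\phi_z\|_\infty\le C^{N'}$ and $\|T_{\phi_z\circ\varphi_y}-k_z\otimes1\|\lesssim N^{-n-1}$. Take $\phi=\sum_z\nu_z\,\phi_z\circ\varphi_y$. The assertion on the support follows from \eqref{eq:mob}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The index $i$ runs over all sufficiently large integers. Choose $w_i$ with $L(w_i)=2^i$, and let $N_i=\lfloor2^i/i^3\rfloor$. Let $\phi_i$ be the real function given by Lemma \ref{lem:realize} for $Q_{N_i}\otimes Q_{N_i}$, and let $\phi_i'$ be given by Lemma \ref{lem:midpoint} for $N=N_i$. Put
\[
\psi=\sum_ii\,\phi_i\circ\varphi_{w_i},\qquad\psi'=\sum_ii\,\phi_i'\circ\varphi_{w_i}.
\]
In both series the $i$-th term is bounded by $\exp(o(2^i))$. By \eqref{eq:mob} it is supported where $\delta\lesssim N_i\exp(-2^i)$. So the series are locally finite, and they converge in $L^r_\lambda$ for every $r<\infty$. For $z\in\bbB$ we write $z_i=\varphi_{w_i}(z)$. By \eqref{eq:mob},
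\begin{equation}\label{eq:deep}
\delta(z_i)\le4\delta(z)/\delta(w_i)\le4e^{-L(z)/2}\qquad\text{if }L(z)\ge2^{i+1}.
\end{equation}

(i) Let $v_i=U_{w_i}Q_{N_i}\in\cO$. The form of $\psi$ differs from $\sum_ii\langle f,v_i\rangle\langle v_i,g\rangle$ by a bounded form. Taking $f=g=v_i$ shows that $T_\psi$ is unbounded.

By \eqref{eq:flat}, we have $\|T_{\phi_i}k_y\|_2\lesssim N_i^{-n/2}$ and $|\langle T_{\phi_i}k_y,k_{y'}\rangle|\lesssim N_i^{-n}$ for all $y,y'\in\bbB$. If $L(z)\ge2^{i+1}$, then \eqref{eq:deep} also gives
\[
\|T_{\phi_i}k_{z_i}\|_2\le\|\phi_ik_{z_i}\|_2\lesssim C^{N_i}\delta(z_i)^{\gamma/2}\lesssim e^{-L(z)/8}.
\]
Since $T_{\phi_i}$ is self-adjoint, it follows for every $0<c<n$ that
\[
\|T_{\phi_i}k_{z_i}\|_2\lesssim\max\{2^i,L(z)\}^{-c/2},\qquad|\langle T_{\phi_i}k_{z_i},k_{z_i'}\rangle|\lesssim\max\{2^i,L(z),L(z')\}^{-c}.
\]
We multiply by $i$ and sum. This costs an arbitrarily small amount in the exponent, so \eqref{eq:two} and \eqref{eq:rkt} hold for all $c<n$. If $b<1$, we choose $c>bn$ and obtain \eqref{eq:T1} from \eqref{eq:rkt} and Lemma \ref{lem:rep}.

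(ii) Now let $v_i=U_{w_i}Q_{N_i^2}$. Since $\sum i/N_i<\infty$, the form of $\psi'$ differs from
\[
\Lambda_0(f,g)=\sum_ii\,\langle f,k_{w_i}\rangle\langle v_i,g\rangle
\]
by the form of a compact operator. We have $|\langle k_{w_i},k_{w_l}\rangle|\lesssim\exp(-\gamma|2^i-2^l|/2)$. Hence $\Lambda_0(k_{w_i},v_i)=i+O(1)$, and $T_{\psi'}$ is unbounded.

By \eqref{eq:flat} and \eqref{eq:deep}, $|\langle v_i,k_z\rangle|\lesssim\max\{2^i,L(z)\}^{-c}$ for every $c<n$. As before, this implies $\sum_ii|\langle v_i,k_z\rangle|\lesssim L(z)^{-c}$ for every $c<n$. For unit vectors $f,g\in\cV_{L(w)^a}(w)$, Lemma \ref{lem:rep} gives
\[
|\Lambda_0(f,g)|\le\sum_ii\,|\langle v_i,g\rangle|\lesssim L(w)^{an/2-c}.
\]
If $a<2$ and $c$ is close to $n$, this tends to zero as $|w|\to1$. So does the contribution of the compact operator, by Lemma \ref{lem:weak}. Hence $\|M_{L(w)^a}(w)\|\to0$.
\end{proof}

\begin{thebibliography}{99}

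\bibitem{Ag} D. Agbor, \emph{Boundedness and compactness of Toeplitz operators with $L^1$ symbols on the Bergman space}, arXiv:0708.2611.

\bibitem{ABR} S. Axler, P. Bourdon and W. Ramey, \emph{Harmonic function theory}, 2nd ed., Springer, 2001.

\bibitem{AZ} S. Axler and D. Zheng, \emph{Compact operators via the Berezin transform}, Indiana Univ. Math. J. \textbf{47} (1998), 387--400.

\bibitem{CHZ} G. Cao, L. He and S. Zhang, \emph{Compactness of Toeplitz operators on the Bergman space}, arXiv:2609.24614.

\bibitem{CTWY} X. Chen, R. Tessera, X. Wang and G. Yu, \emph{Metric sparsification and operator norm localization}, Adv. Math. \textbf{218} (2008), 1496--1511.

\bibitem{DX} F. Dai and Y. Xu, \emph{Approximation theory and harmonic analysis on spheres and balls}, Springer, 2013.

\bibitem{DJ} G. David and J.-L. Journ\'e, \emph{A boundedness criterion for generalized Calder\'on--Zygmund operators}, Ann. of Math. \textbf{120} (1984), 371--397.

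\bibitem{GKV} S. Grudsky, A. Karapetyants and N. Vasilevski, \emph{Toeplitz operators on the unit ball in $\bbC^n$ with radial symbols}, J. Operator Theory \textbf{49} (2003), 325--346.

\bibitem{HLTV} R. Hagger, C. Liu, J. Taskinen and J. A. Virtanen, \emph{Toeplitz operators on the unit ball with locally integrable symbols}, arXiv:2011.04699.

\bibitem{Ha} G. H. Hardy, \emph{Divergent series}, Clarendon Press, 1949.

\bibitem{JP} M. Jevti\'c and M. Pavlovi\'c, \emph{Harmonic Bergman functions on the unit ball in $\bbR^n$}, Acta Math. Hungar. \textbf{85} (1999), 81--96.

\bibitem{Looi} S. Looi, \emph{When the Berezin transform fails to detect compactness: Toeplitz operators with $L^1$ symbols on weighted Bergman spaces}, arXiv:2608.09131.

\bibitem{Lu} D. H. Luecking, \emph{Trace ideal criteria for Toeplitz operators}, J. Funct. Anal. \textbf{73} (1987), 345--368.

\bibitem{Miao} J. Miao, \emph{Toeplitz operators on harmonic Bergman spaces}, Integral Equations Operator Theory \textbf{27} (1997), 426--438.

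\bibitem{MZ} J. Miao and D. Zheng, \emph{Compact operators on Bergman spaces}, Integral Equations Operator Theory \textbf{48} (2004), 61--79.

\bibitem{MW} M. Mitkovski and B. D. Wick, \emph{A reproducing kernel thesis for operators on Bergman-type function spaces}, J. Funct. Anal. \textbf{267} (2014), 2028--2055.

\bibitem{NPW} F. J. Narcowich, P. Petrushev and J. D. Ward, \emph{Localized tight frames on spheres}, SIAM J. Math. Anal. \textbf{38} (2006), 574--594.

\bibitem{PTV1} A. Per\"al\"a, J. Taskinen and J. A. Virtanen, \emph{Toeplitz operators with distributional symbols on Bergman spaces}, Proc. Edinb. Math. Soc. \textbf{54} (2011), 505--514.

\bibitem{PTV2} A. Per\"al\"a, J. Taskinen and J. A. Virtanen, \emph{New results and open problems on Toeplitz operators in Bergman spaces}, New York J. Math. \textbf{17a} (2011), 147--164.

\bibitem{Ru} W. Rudin, \emph{Function theory in the unit ball of $\bbC^n$}, Springer, 1980.

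\bibitem{RW} J. Ryll and P. Wojtaszczyk, \emph{On homogeneous polynomials on a complex ball}, Trans. Amer. Math. Soc. \textbf{276} (1983), 107--116.

\bibitem{SZ} K. Stroethoff and D. Zheng, \emph{Toeplitz and Hankel operators on Bergman spaces}, Trans. Amer. Math. Soc. \textbf{329} (1992), 773--794.

\bibitem{Su} D. Su\'arez, \emph{The essential norm of operators in the Toeplitz algebra on $A^p(\bbB_n)$}, Indiana Univ. Math. J. \textbf{56} (2007), 2185--2232.

\bibitem{TV} J. Taskinen and J. A. Virtanen, \emph{Toeplitz operators on Bergman spaces with locally integrable symbols}, Rev. Mat. Iberoam. \textbf{26} (2010), 693--706.

\bibitem{TV2} J. Taskinen and J. A. Virtanen, \emph{On compactness of Toeplitz operators in Bergman spaces}, Funct. Approx. Comment. Math. \textbf{59} (2018), 305--318.

\bibitem{YZ} F. Yan and D. Zheng, \emph{Bounded Toeplitz operators on Bergman space}, Banach J. Math. Anal. \textbf{13} (2019), 386--406.

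\bibitem{Zhu88} K. Zhu, \emph{Positive Toeplitz operators on weighted Bergman spaces of bounded symmetric domains}, J. Operator Theory \textbf{20} (1988), 329--357.

\bibitem{Zhu05} K. Zhu, \emph{Spaces of holomorphic functions in the unit ball}, Springer, 2005.

\bibitem{Zo} N. Zorboska, \emph{Toeplitz operators with BMO symbols and the Berezin transform}, Int. J. Math. Math. Sci. (2003), no. 46, 2929--2945.

\end{thebibliography}

\end{document}
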